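\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{nicefrac}
\usepackage{hyperref,cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Threshold of $7/8$: \\ Budgeted Allocation with Large and Small Items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Maximum Budgeted Allocation, i.e., welfare maximization with budget-additive bidders.
[Kalaitzis '16] gave an approximation slightly better than $\nicefrac34$, while the best known hardness is $\nicefrac{227}{243}\approx 0.934$ [Viswanathan '26].
The two standard LP relaxations attain their worst known gaps, $\nicefrac34$ and $2(\sqrt2-1)\approx 0.828$, on instances in which every item is either large, exhausting the budget of any bidder who wants it, or small relative to all budgets.

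We determine the approximability of these instances.
We give an algorithm whose approximation tends to $\nicefrac78$ as the small items shrink, thus surpassing the integrality gap of the configuration LP.
Assuming the Unique Games Conjecture, we prove that any approximation better than $\nicefrac78$ is NP-hard, even with equal budgets and only two prices.

The latter result improves the hardness of the general problem to $\nicefrac78$.
The same reduction improves the hardness of the Generalized Assignment Problem from $0.890$ to $\nicefrac56$, and that of Nash social welfare with additive valuations from $0.929$ to $\nicefrac{\sqrt3}{2}\approx0.866$.
\end{abstract}

\section{Introduction}\label{sec:intro}
An instance of Maximum Budgeted Allocation (MBA) consists of a set $N$ of $n$ bidders with budgets $B_i>0$, a set of indivisible items, and a bid $b_{ij}\geq 0$ of every bidder $i$ on every item $j$.
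We seek disjoint bundles $\{X_i\}_{i\in N}$ that maximize the revenue
\[ \sum_{i\in N}\min\Big\{B_i,\sum_{j\in X_i}b_{ij}\Big\}. \]
MBA is the offline version of the allocation problem in advertisement auctions, and a basic explicit case of submodular welfare maximization.

Following \cite{GKP01,AM04,ABKMN08}, Srinivasan \cite{S08} and Chakrabarty and Goel \cite{CG10} obtained an approximation of $\nicefrac34$, which equals the integrality gap of the natural assignment LP.
Kalaitzis et al.\ \cite{KMNPS15} studied the stronger configuration LP and showed that its gap is at most $2(\sqrt2-1)$.
Kalaitzis \cite{K16} used this LP to improve the approximation to $\nicefrac34+\delta$ for a small constant $\delta>0$.
On the negative side, the NP-hardness of $\nicefrac{15}{16}$ from \cite{CG10} was recently improved by Viswanathan \cite{V26a} to $\nicefrac{227}{243}$, assuming the Unique Games Conjecture (UGC).

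Both integrality gaps arise from a single difficulty: a bidder can be served either by one large item or by many small ones, and the algorithm must decide which.
We isolate this difficulty as follows.
For $0<\beta\leq1$, an instance is \emph{$\beta$-two-scale} if its items can be partitioned into two types:
\begin{enumerate}[(1)]
\item \emph{Large} items $j$, for which every bid $b_{ij}$ is either $0$ or at least $B_i/(1+\beta)$.
\item \emph{Small} items $j$, for which $b_{ij}\leq\beta B_i$ for every bidder $i$.
\end{enumerate}
Budgets and bids are otherwise arbitrary.
If all items are large then the problem is essentially a matching problem, and if all items are small then it is essentially an LP.
When both types are present, the best bounds we are aware of are those of the general problem.

In this work we close this gap: as $\beta\to0$, the best possible approximation tends to exactly $\nicefrac78$.
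Our algorithm is reminiscent of an idea that Filmus, Schwartz, and Smal \cite{FSS24} applied to Maximum Coverage, namely, to round a fractional solution that was deliberately pulled toward the uniform one.

\subsection{Our Results}\label{sec:results}

\paragraph{Algorithm for Two-Scale MBA.}
Our first result is an algorithm that approaches $\nicefrac78$.

\begin{theorem}\label{thrm:alg}
For all constants $0<\beta\leq1$ and $\eps>0$, there is a randomized polynomial time algorithm for $\beta$-two-scale MBA whose expected revenue is at least $\big(\frac{7}{8(1+\beta)}-\eps\big)\OPT$.
\end{theorem}

\paragraph{Hardness for MBA.}
Our second result shows that the constant $\nicefrac78$ is optimal.

\begin{theorem}\label{thrm:hardness}
Assuming the UGC, for all constants $0<\beta\leq 1$ and $\eps>0$ it is NP-hard to approximate $\beta$-two-scale MBA within $\nicefrac78+\eps$.
This holds even if all budgets equal $1$, all positive bids on an item equal its price, and there are only two distinct prices.
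\end{theorem}

Several remarks are in order:
\begin{enumerate}[(1)]
\item \Cref{thrm:hardness} applies in particular to general MBA.
\item For every $\beta$, the gap $2(\sqrt2-1)<\nicefrac78$ of the configuration LP is approached by $\beta$-two-scale instances (see \Cref{sec:gap}). Hence, for small $\beta$, \Cref{thrm:alg} cannot be proved by comparing to this LP.
\item A proof of the UGC was recently announced by OpenAI \cite{OAI26}. We use only the statement of the conjecture, and keep it as an explicit assumption.
\end{enumerate}

\paragraph{Hardness for GAP and NSW.}
Our reduction extends to two other classic allocation problems.
In the Generalized Assignment Problem (GAP), bins have capacities, every item has a size and a profit in every bin, and we seek a feasible packing of maximum profit.
In Nash social welfare (NSW), agents have additive valuations, and we seek an allocation that maximizes the geometric mean of their values.

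\begin{theorem}\label{thrm:other}
Assuming the UGC, for every constant $\eps>0$ it is NP-hard to approximate GAP within $\nicefrac56+\eps$, and to approximate NSW within $\nicefrac{\sqrt3}{2}+\eps$.
\end{theorem}

\Cref{tab:results} compares these bounds with earlier ones.
We stress that only two-scale MBA is resolved.
For general MBA, GAP, and NSW we improve the hardness, and a gap to the best algorithm remains.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
Problem & Approximation & Previous hardness \cite{V26a} & New hardness\\ \hline
Two-scale MBA ($\beta\to0$) & $\nicefrac78$ (\Cref{thrm:alg}) & & $\nicefrac78$\\
MBA & $\nicefrac34+\delta$ \cite{K16} & $\nicefrac{227}{243}\approx0.934$ & $\nicefrac78=0.875$\\
GAP & $1-\nicefrac1e+\delta$ \cite{FV06} & $\nicefrac{129}{145}\approx0.890$ & $\nicefrac56\approx0.833$\\
NSW & $e^{-1/e}+\delta$ \cite{BKV18,V26b} & $(\nicefrac{65}{81})^{1/3}\approx0.929$ & $\nicefrac{\sqrt3}{2}\approx0.866$
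\end{tabular}
\caption{All hardness results assume the UGC. Each $\delta$ denotes a small positive constant.}
\label{tab:results}
\end{table}

\subsection{Our Techniques}\label{sec:techniques}
The work \cite{FSS24} considers Maximum Coverage when a fraction $c$ of the sets may be chosen.
It averages the LP optimum with the uniform fractional solution, and rounds the average to obtain an approximation $\rho(c)$.
To see the connection to MBA, suppose that all budgets are $1$, every item has a price, every bidder wants every large item, and the small items wanted by any one bidder cost at most $1$ in total.
Choosing the $cn$ bidders who get no large item is then exactly this coverage problem, and the algorithm of \cite{FSS24} loses at most $c(1-\rho(c))n$.
This expression peaks at $c=\nicefrac12$, where it equals $\nicefrac n8$.

In a general two-scale instance the cardinality constraint becomes a transversal matroid, so there is neither a single $c$ nor a feasible uniform solution to average with.
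We instead modify the objective.
If $x_i$ is the probability that bidder $i$ gets a large item, we add $\sum_iB_i(x_i-x_i^2/2)$ to the expected revenue, and round a stationary point of the sum.
In the special case above, once all large items are used, the added term is a constant minus half the squared distance from the uniform solution.

Our hard instances resemble the tight example of \cite{FSS24} for $c=\nicefrac12$: a single element lies in two sets, one of which may be chosen.
That work lifts the example to an LP gap and to value oracle hardness, but shows that on explicit instances an SDP overcomes it.
We use the large items to disable the SDP.
As in \cite{V26a}, bidders are the points of a long code and small items are tests.
There, a large item is wanted by an entire long code.
This fixes only the mean of the encoded function, and accordingly the test is pairwise independent, with four queries.
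In our reduction a large item sits at a point of the cube, and is wanted only within Hamming distance $1$ of that point.
Dictators remain feasible, but majority functions do not.
We show that this restriction forces every solution without an influential coordinate to look, after noise, like the uniform solution.
Two queries then suffice.

\subsection{Related Work}\label{sec:related}
The interplay of large and small items is also central to the Santa Claus problem \cite{BS06} and to $(1,\eps)$-restricted assignment \cite{CKL15}.
Davies, Rothvoss, and Zhang \cite{DRZ20} represent the large items by a matroid, and we do the same.

Local search guided by a modified objective is known as non-oblivious local search, and was applied to submodular maximization by Filmus and Ward \cite{FW14}.
Our analysis compares a stationary point with its union and its intersection with an optimal solution, a standard device from \cite{FMV11,CVZ14}.

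Our two-query test and the decoding of labels are those of Khot, Kindler, Mossel, and O'Donnell \cite{KKMO07} for Max-Cut.
In place of their Majority Is Stablest theorem we use a short hypercontractive estimate, in the spirit of Kahn, Kalai, and Linial \cite{KKL88}.
Without the UGC, the hardness bounds preceding \cite{V26a} are $\nicefrac{15}{16}$ for MBA and $\nicefrac{10}{11}$ for GAP \cite{CG10}, and $\sqrt{\nicefrac78}$ for NSW \cite{GHM18}.

\subsection{Paper Organization}\label{sec:organization}
\Cref{sec:prelim} states the known results that we use.
\Cref{sec:algorithm} proves \Cref{thrm:alg} and compares it with the configuration LP.
\Cref{sec:hardness} presents the reduction and proves \Cref{thrm:hardness}, and \Cref{sec:other} derives \Cref{thrm:other} from the same reduction.

\section{Preliminaries}\label{sec:prelim}
For a vector $v$ and a set $A$ we write $v(A)\triangleq\sum_{i\in A}v_i$.
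We abbreviate $A\cup\{i\}$ and $A\setminus\{i\}$ by $A+i$ and $A-i$.
The multilinear extension $F(x)$ of $f\colon2^N\to\mathbb{R}_+$ is the expectation of $f(A)$ when $A$ contains every $i$ independently with probability $x_i$.
Our algorithm uses two rounding theorems.

\begin{theorem}[Pipage Rounding \cite{CCPV11}]\label{thrm:pipage}
Let $f$ be monotone and submodular, and let $x$ be a point in the independent set polytope of a matroid.
One can sample in polynomial time an independent set $A$ with $\E[f(A)]\geq F(x)$.
\end{theorem}

\begin{theorem}[Shmoys--Tardos Rounding \cite{ST93}]\label{thrm:ST}
Let $y\geq0$ satisfy $\sum_iy_{ij}\leq1$ for every $j$ and $\sum_jb_{ij}y_{ij}\leq B_i$ for every $i$.
One can find in polynomial time disjoint bundles $X_i$ such that $\sum_i\sum_{j\in X_i}b_{ij}\geq\sum_{i,j}b_{ij}y_{ij}$, and $\sum_{j\in X_i}b_{ij}\leq B_i+\max_jb_{ij}$ for every $i$.
\end{theorem}

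We use standard Fourier analysis on the cube $Q\triangleq\{\pm1\}^R$ with the uniform measure \cite{O14}.
Write $g=\sum_{T\subseteq[R]}\hat g(T)\chi_T$, and define
\[ \omega_k(g)\triangleq\sum_{1\leq|T|\leq k}\hat g(T)^2,\qquad \Inf^k_\ell(g)\triangleq\sum_{T\ni\ell,\ |T|\leq k}\hat g(T)^2 .\]
Note that $\Inf^k_\ell$ is convex in $g$.
If $g$ takes values in $[0,1]$ then $\omega_k(g)\leq1$, $\Inf^k_\ell(g)\leq1$, and $\sum_\ell\Inf^k_\ell(g)\leq k$.
A \emph{$\theta$-noisy copy} of $z\in Q$ flips every coordinate independently with probability $(1-\theta)/2$.
The expectation of $g$ on such a copy is $\mathrm{T}_\theta g(z)=\sum_T\theta^{|T|}\hat g(T)\chi_T(z)$.

\begin{theorem}[Bonami's Lemma {\cite[Chapter 9]{O14}}]\label{thrm:bonami}
If $g\colon Q\to\mathbb{R}$ has degree at most $k$ then $\E[g^4]\leq9^k\,\E[g^2]^2$.
\end{theorem}

A unique game consists of a biregular bipartite graph with sides $U$ and $W$, and a permutation $\pi_{uw}$ of $[R]$ for every edge $uw$.
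A labeling $\lambda\colon U\cup W\to[R]$ satisfies $uw$ if $\pi_{uw}(\lambda(w))=\lambda(u)$.
The value of the game is the largest fraction of edges satisfied by a labeling.

\begin{conjecture}[UGC \cite{K02,KR08}]\label{conj:UGC}
For every $\gamma>0$ there is an $R$ for which it is NP-hard to distinguish unique games of value at least $1-\gamma$ from unique games of value at most $\gamma$.
\end{conjecture}

\section{Algorithm for Two-Scale MBA}\label{sec:algorithm}
Call a set $A\subseteq N$ \emph{matchable} if its bidders can be given distinct large items on which they bid positively.
The matchable sets are the independent sets of a transversal matroid, whose polytope we denote by $\mathcal{P}$.
For $Z\subseteq N$, let $r(Z)$ be the fractional revenue that $Z$ can obtain from the small items:
\[ r(Z)\triangleq\max\Big\{\sum_{i\in Z}\sum_jb_{ij}y_{ij}\ :\ \sum_jb_{ij}y_{ij}\leq B_i~~\forall i\in Z,\quad\sum_{i\in Z}y_{ij}\leq1~~\forall j,\quad y\geq0\Big\}. \]
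Here, and in the next lemma, $j$ ranges over the small items.

\begin{lemma}\label{lem:submodular}
The function $r$ is submodular, and $0\leq r(Z+i)-r(Z)\leq B_i$ for all $Z$ and $i$.
\end{lemma}
\begin{proof}
By LP duality,
\[ r(Z)=\min_{p\geq0}\Big\{\sum_jp_j+\sum_{i\in Z}u_i(p)\Big\},\qquad u_i(p)\triangleq B_i\cdot\max\Big(\{0\}\cup\{1-p_j/b_{ij}:b_{ij}>0\}\Big). \]
The bounds on the marginals follow from $0\leq u_i(p)\leq B_i$.

Let $p$ and $p'$ be optimal for $Z$ and $Z'$.
Use the coordinatewise maximum $p\vee p'$ for $Z\cup Z'$, and the coordinatewise minimum $p\wedge p'$ for $Z\cap Z'$.
The total of the prices is unchanged.
Moreover, $u_i(p\vee p')\leq\min\{u_i(p),u_i(p')\}$ and $u_i(p\wedge p')=\max\{u_i(p),u_i(p')\}$, so the total contribution of a bidder does not grow.
Thus, $r(Z\cup Z')+r(Z\cap Z')\leq r(Z)+r(Z')$.
\end{proof}

We wish to maximize $f(A)\triangleq B(A)+r(N\setminus A)$ over matchable sets.
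By \Cref{lem:submodular}, $f$ is monotone and submodular.
Given $x\in[0,1]^N$, let $Z$ contain every bidder $i$ independently with probability $1-x_i$, and set
\[ \bar r\triangleq\E[r(Z)],\qquad m_i\triangleq\E[r(Z+i)-r(Z-i)]\in[0,B_i]. \]
The multilinear extension of $f$ is then $F(x)=\sum_iB_ix_i+\bar r$.
Rather than $F$, the algorithm optimizes the potential
\begin{align}
\Psi(x)\triangleq F(x)+\sum_{i\in N}B_i\Big(x_i-\frac{x_i^2}{2}\Big),\qquad\text{for which}\qquad\partial_i\Psi(x)=(2-x_i)B_i-m_i. \label{eq:potential}
\end{align}
We say that $x\in\mathcal{P}$ is \emph{$\eta$-stationary} if $\nabla\Psi(x)\cdot(x'-x)\leq\eta$ for every $x'\in\mathcal{P}$.
The following lemma is the heart of the analysis.

\begin{lemma}\label{lem:stationary}
If $x$ is $\eta$-stationary then $F(x)\geq\frac78\OPT-\frac\eta2$.
\end{lemma}
\begin{proof}
Fix an optimal allocation.
Let $O$ be the set of bidders who receive a large item on which they bid positively, and let $\bar O\triangleq N\setminus O$.
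For $i\in\bar O$, let $v_i\leq B_i$ be the revenue from $i$, all of which comes from small items.
Then $O$ is matchable and $\OPT\leq B(O)+v(\bar O)$.
Scaling down the optimal bundles to fit the budgets shows that $r(Y)\geq v(Y)$ for every $Y\subseteq\bar O$.

We bound $\bar r$ in two ways.
By \Cref{lem:submodular}, every outcome of $Z$ satisfies
\begin{align*}
r(Z)&\geq r(Z\cup\bar O)-\sum_{i\in\bar O\setminus Z}\big(r(Z+i)-r(Z-i)\big),&r(Z\cup\bar O)&\geq v(\bar O),\\
r(Z)&\geq r(Z\cap\bar O)+\sum_{i\in O\cap Z}\big(r(Z+i)-r(Z-i)\big),&r(Z\cap\bar O)&\geq v(Z\cap\bar O).
\end{align*}
The difference $r(Z+i)-r(Z-i)$ is independent of the event $i\in Z$.
Taking expectations and adding the two bounds gives
\begin{align}
2\bar r\geq\sum_{i\in\bar O}(2-x_i)v_i+\sum_{i\in O}(1-x_i)m_i-\sum_{i\in\bar O}x_im_i. \label{eq:twobounds}
\end{align}
Next, apply stationarity with $x'$ equal to the indicator vector of $O$.
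By \eqref{eq:potential},
\begin{align}
\sum_{i\in O}(1-x_i)m_i-\sum_{i\in\bar O}x_im_i\geq\sum_{i\in O}(1-x_i)(2-x_i)B_i-\sum_{i\in\bar O}x_i(2-x_i)B_i-\eta. \label{eq:firstorder}
\end{align}
Therefore,
\begin{align}
2F(x)+\eta&\geq\sum_{i\in O}(2-x_i+x_i^2)B_i+\sum_{i\in\bar O}\big((2-x_i)v_i+x_i^2B_i\big)\label{eq:step1}\\
&\geq\sum_{i\in O}(2-x_i+x_i^2)B_i+\sum_{i\in\bar O}(2-x_i+x_i^2)v_i\label{eq:step2}\\
&\geq\tfrac74\big(B(O)+v(\bar O)\big).\label{eq:step3}
\end{align}
Inequality \eqref{eq:step1} is obtained by substituting \eqref{eq:firstorder} into \eqref{eq:twobounds} and adding $2\sum_iB_ix_i$.
Inequality \eqref{eq:step2} uses $B_i\geq v_i$, and \eqref{eq:step3} uses $2-t+t^2=\nicefrac74+(t-\nicefrac12)^2$.
\end{proof}

It remains to find a stationary point, which we do by a routine ascent.

\begin{lemma}\label{lem:ascent}
For every constant $0<\eps<1$, there is a randomized polynomial time algorithm that outputs a point of $\mathcal{P}$ which is $(2\eps\cdot\OPT)$-stationary with probability at least $1-\eps$.
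\end{lemma}
\begin{proof}
A bidder with no positive bid on a large item has $x_i=0$ throughout $\mathcal{P}$, and we ignore such coordinates.
If none remain then $\mathcal{P}=\{0\}$ and we are done.
Otherwise, let $D$ be the largest budget of a remaining bidder.
Giving this bidder one large item shows that $D\leq2\,\OPT$.
Since $m_i\in[0,B_i]$ is multilinear in $x$ and does not depend on $x_i$, \eqref{eq:potential} implies that the first partial derivatives of $\Psi$ lie in $[0,2D]$, and the second partial derivatives lie in $[-D,D]$.

Start at $x=0$, and repeat the following steps:
\begin{enumerate}[(1)]
\item Estimate every $m_i$ within $\eps D/(4n)$ by sampling, and let $\widetilde\nabla$ be the resulting estimate of $\nabla\Psi(x)$.
\item Find $x'\in\mathcal{P}$ that maximizes $\widetilde\nabla\cdot(x'-x)$, using the matroid greedy algorithm.
\item If the maximum is at most $3\eps D/4$, output $x$. Otherwise, replace $x$ by $x+s(x'-x)$, where $s\triangleq\eps/(2n^2)$.
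\end{enumerate}
Suppose that all estimates are accurate.
Then every inner product is estimated within $\eps D/4$, so the output is $\eps D$-stationary.
Every update increases $\Psi$ by at least $s\eps D/2-s^2n^2D/2=\eps^2D/(8n^2)$.
As $\Psi(x)-\Psi(0)\leq2nD$, there are at most $16n^3/\eps^2$ updates, and we halt in any case if this number is exceeded.
Each sample is computed by solving two LPs and lies in $[0,D]$.
By Hoeffding's inequality, polynomially many samples make all estimates accurate with probability at least $1-\eps$.
\end{proof}

\begin{proof}[Proof of \Cref{thrm:alg}]
Assume that $\eps<\nicefrac12$. The algorithm proceeds as follows:
\begin{enumerate}[(1)]
\item Compute $x\in\mathcal{P}$ using \Cref{lem:ascent}.
\item Round $x$ to a matchable set $A$ using \Cref{thrm:pipage}, and match $A$ to large items.
\item Allocate the small items to $N\setminus A$ by applying \Cref{thrm:ST} to an optimal solution of the LP defining $r(N\setminus A)$.
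\end{enumerate}
Step (2) earns at least $B(A)/(1+\beta)$.
In step (3), the bids of bidder $i$ on its bundle total at most $(1+\beta)B_i$, so at least a $1/(1+\beta)$ fraction of this total is collected.
Hence, the revenue is at least $f(A)/(1+\beta)$.
By \Cref{lem:stationary,lem:ascent}, $\E[f(A)]\geq(1-\eps)(\nicefrac78-\eps)\OPT$.
Rescaling $\eps$ completes the proof.
\end{proof}

\subsection{Comparison with the Configuration LP}\label{sec:gap}
The configuration LP chooses a distribution over bundles for every bidder, so that every item is used with total probability at most $1$, and maximizes the expected revenue.
Its gap of $2(\sqrt2-1)$ is due to \cite{KMNPS15}.
We spell out an instance in order to check that it is two-scale.

Take integers $\nicefrac1\beta\leq p<q$ and let $c=\nicefrac pq$.
There are $q$ pairs of bidders $a_i,a_i'$, with budgets $1$ and $c$ respectively.
There are $p$ large items, on which every $a_i$ bids $1$.
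In addition, each pair has $q$ small items of its own, on which both of its bidders bid $\nicefrac1q\leq\beta c$.

In the LP, $a_i$ takes a random large item with probability $c$, and all small items of its pair otherwise, while $a_i'$ takes $p$ random small items of its pair.
The value is $q(1+c)$.
In an integral solution, a pair earns at most $1$ without a large item and at most $1+c$ with one, for a total of at most $q(1+c^2)$.
The ratio $(1+c^2)/(1+c)$ tends to $2(\sqrt2-1)$ as $c\to\sqrt2-1$.

\section{Hardness for MBA}\label{sec:hardness}
All three hardness results follow from one gap problem.
A \emph{system} consists of a set $N$ of $n$ bidders, a set of $\nicefrac n2$ large items, a bipartite graph specifying which bidders want which large items, and a multiset $\mathcal{E}$ of ordered pairs of bidders.
We require that both entries of a random pair of $\mathcal{E}$ be uniformly distributed over $N$.
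As before, $A\subseteq N$ is matchable if its bidders can be given distinct large items that they want.
Let $e(A)$ denote the fraction of pairs with both entries in $A$.

\begin{lemma}\label{lem:system}
Assuming the UGC, for every $\eps>0$ it is NP-hard to distinguish the following two types of systems:
\begin{description}
\item[Yes:] There is a matchable set $A$ of size $\nicefrac n2$ such that at least a $1-\eps$ fraction of the pairs have exactly one entry in $A$.
\item[No:] Every matchable set $A$ satisfies $e(A)\geq|A|/n-\nicefrac14-\eps$.
\end{description}
\end{lemma}

We first prove the analytic fact behind \Cref{lem:system}, and then give the reduction.

\subsection{Local Functions}\label{sec:local}
Let $Q_0\triangleq\{y\in Q:\prod_\ell y_\ell=1\}$, which is half of the cube.
We call $g\colon Q\to[0,1]$ \emph{local} if there are jointly distributed random points $X,Y\in Q$ such that:
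\begin{enumerate}[(1)]
\item $Y$ is uniform on $Q_0$.
\item $\Pr[X=x]=g(x)/2^{R-1}$ for every $x\in Q$.
\item $X$ and $Y$ always differ in at most one coordinate.
\end{enumerate}
A local function has mean $\nicefrac12$.
Locality is preserved when the coordinates are permuted.
It is also preserved by convex combinations, as can be seen by mixing the joint distributions.

\begin{lemma}\label{lem:local}
If $g$ is local and $1\leq k<R$, then $\max_\ell\Inf^k_\ell(g)\geq\omega_k(g)^4/(16k\cdot9^k)$.
\end{lemma}
\begin{proof}
Define
\[ \phi\triangleq\sum_{1\leq|T|\leq k}\hat g(T)\chi_T,\qquad\phi_\ell\triangleq\sum_{T\ni\ell,\ |T|\leq k}\hat g(T)\chi_{T-\ell},\qquad M(x)\triangleq\max_\ell|\phi_\ell(x)|. \]
Flipping coordinate $\ell$ of a point $y$ changes $\phi(y)$ by $\pm2\phi_\ell(y)$.
Hence, $|\phi(X)-\phi(Y)|\leq2M(Y)$.

With respect to the uniform measure, $X$ has density $2g$ and $Y$ has density $1+\chi_{[R]}\leq2$.
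Thus, $\E[\phi(X)]=2\omega_k(g)$, and $\E[\phi(Y)]=0$ since $k<R$.
It follows that
\[ \omega_k(g)=\tfrac12\,\E[\phi(X)-\phi(Y)]\leq\E[M(Y)]\leq2\,\E[M]\leq2\,\E[M^4]^{1/4}, \]
where the last two expectations are over a uniform point of $Q$.
Finally, $\E[\phi_\ell^2]=\Inf^k_\ell(g)$, so \Cref{thrm:bonami} gives
\[ \E[M^4]\leq\sum_\ell\E[\phi_\ell^4]\leq9^k\sum_\ell\Inf^k_\ell(g)^2\leq9^k\cdot k\cdot\max_\ell\Inf^k_\ell(g).\qedhere \]
\end{proof}

\subsection{The Reduction}\label{sec:reduction}
\begin{proof}[Proof of \Cref{lem:system}]
We may assume that $\eps<1$ is rational.
Set $\theta\triangleq1-\eps/2$ and $\delta\triangleq\eps^2/27$, choose an integer $k$ with $\theta^{2k}\leq\delta$, and let $\tau\triangleq\delta^4/(16k\cdot9^k)$.
We reduce from \Cref{conj:UGC} with
\[ \gamma<\min\{\eps/4,\ 1/k,\ \delta\tau^2/(4k)\}. \]

The bidders are $N\triangleq W\times Q$, and the large items are $W\times Q_0$.
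Bidder $(w,x)$ wants the large item $(w,y)$ whenever $x$ and $y$ differ in at most one coordinate, and wants no other large item.
For a permutation $\pi$, write $(x\circ\pi)_\ell\triangleq x_{\pi(\ell)}$.
A random pair is generated as follows:
\begin{enumerate}[(1)]
\item Choose $u\in U$ and $z\in Q$ uniformly.
\item Independently choose two uniform neighbors $w,w'$ of $u$, a $\theta$-noisy copy $x$ of $z$, and a $\theta$-noisy copy $x'$ of $-z$.
\item Output the pair $\big((w,x\circ\pi_{uw}),\,(w',x'\circ\pi_{uw'})\big)$.
\end{enumerate}
Both entries are uniform over $N$ since the game is biregular.
As $R$ and $\theta$ are constants, the probabilities of the pairs have a polynomially bounded common denominator.
Hence, this distribution is uniform over a multiset $\mathcal{E}$ that can be constructed in polynomial time.

\paragraph{Completeness.}
Let $\lambda$ satisfy a $1-\gamma$ fraction of the edges, and take $A\triangleq\{(w,x):x_{\lambda(w)}=1\}$.
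Give the item $(w,y)$ to the bidder obtained by setting coordinate $\lambda(w)$ of $y$ to $1$.
This is a bijection between the large items and $A$, since exactly one of any two adjacent points of $Q$ lies in $Q_0$.
Thus, $A$ is matchable and has size $\nicefrac n2$.

With probability at least $1-2\gamma-(1-\theta)\geq1-\eps$, both $uw$ and $uw'$ are satisfied and the noise does not flip coordinate $\lambda(u)$ in either copy.
In this case the first entry is in $A$ if and only if $z_{\lambda(u)}=1$, and the second entry is in $A$ if and only if $z_{\lambda(u)}=-1$.

\paragraph{Soundness.}
Suppose that the value of the game is at most $\gamma$.
A random labeling satisfies a $\nicefrac1R$ fraction of the edges in expectation, and so $R\geq\nicefrac1\gamma>k$.

Let $A$ be matchable.
The set $W\times Q_0$ of bidders is matchable, so the transversal matroid has rank $\nicefrac n2$.
Therefore, $A$ is contained in a set $A^*$ that is perfectly matched to the large items.
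Let $g_w(x)$ indicate whether $(w,x)\in A^*$.
The matching shows that $g_w$ is local: take $Y$ uniform in $Q_0$, and let $(w,X)$ be the bidder matched to $(w,Y)$.
Consequently, for every $u\in U$ the function
\[ g_u(z)\triangleq\E_{w\sim u}[g_w(z\circ\pi_{uw})] \]
is local as well, where $w\sim u$ denotes a uniform neighbor.

We claim that at most a $\delta$ fraction of the vertices $u\in U$ have $\omega_k(g_u)\geq\delta$.
By \Cref{lem:local}, each such $u$ has a label $\lambda(u)$ with $\Inf^k_{\lambda(u)}(g_u)\geq\tau$.
By convexity,
\[ \E_{w\sim u}\big[\Inf^k_{\pi_{uw}^{-1}(\lambda(u))}(g_w)\big]\geq\tau. \]
So, for at least a $\nicefrac\tau2$ fraction of the neighbors $w$ of $u$, the label $\pi_{uw}^{-1}(\lambda(u))$ belongs to the list $\{\ell:\Inf^k_\ell(g_w)\geq\nicefrac\tau2\}$.
Every list has at most $2k/\tau$ labels.
Choose $\lambda(w)$ uniformly from the list of $w$ if it is nonempty, and label all remaining vertices arbitrarily.
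If the claim were false, this would satisfy at least a $\delta\tau^2/(4k)>\gamma$ fraction of the edges in expectation, a contradiction.

The claim implies that $\E_u[\omega_k(g_u)]\leq2\delta$.
Let $\xi(u,z)\triangleq\mathrm{T}_\theta g_u(z)-\nicefrac12$.
Since $g_u$ has mean $\nicefrac12$, we have $\E[\xi]=0$ and $\E[\xi^2]\leq\E_u[\omega_k(g_u)]+\theta^{2k}\leq3\delta$.
Hence,
\begin{align}
\E[|\xi|]\leq\sqrt{3\delta}=\eps/3. \label{eq:flat}
\end{align}

Conditioned on $(u,z)$, the two entries of a random pair are independent.
They belong to $A^*$ with probabilities $\nicefrac12+\xi$ and $\nicefrac12+\xi'$, where $\xi=\xi(u,z)$ and $\xi'=\xi(u,-z)$.
Let $q$ and $q'$ be the conditional probabilities that they belong to $A$.
Then $\E[q]=\E[q']=|A|/n$ and $e(A)=\E[qq']$.
Moreover, $A\subseteq A^*$ implies that $(\nicefrac12+\xi-q)(\nicefrac12+\xi'-q')\geq0$.
Expanding this product and taking expectations,
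\begin{align*}
e(A)&\geq\E[q(\nicefrac12+\xi')]+\E[q'(\nicefrac12+\xi)]-\E[(\nicefrac12+\xi)(\nicefrac12+\xi')]\\
&=\frac{|A|}{n}-\frac14+\E[q\xi']+\E[q'\xi]-\E[\xi\xi'].
\end{align*}
By \eqref{eq:flat}, each of the last three terms is at most $\eps/3$ in absolute value, which completes the proof.
\end{proof}

\begin{proof}[Proof of \Cref{thrm:hardness}]
Take a system from \Cref{lem:system}, and replicate all pairs equally until $n/(2|\mathcal{E}|)\leq\beta$.
All budgets are $1$, and every large item has price $1$.
For every pair in $\mathcal{E}$ we create a small item of price $n/(2|\mathcal{E}|)$, which is wanted by the entries of the pair.
A bidder bids the price on the items it wants, and $0$ on all others.
The small items cost $\nicefrac n2$ in total.
Every bidder appears in at most $2|\mathcal{E}|/n$ pairs, so the small items that it wants cost at most $1$.

In the Yes case, match $A$ to the large items.
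If a pair has exactly one entry outside $A$, give its small item to that entry.
No budget is exceeded, and the revenue is at least $\nicefrac n2+(1-\eps)\nicefrac n2=(1-\nicefrac\eps2)n$.

In the No case, fix an allocation, and let $A$ be the set of bidders who receive a large item that they want.
Then $A$ is matchable, and in particular $|A|\leq\nicefrac n2$.
The bidders of $A$ pay $|A|$ in total.
The other bidders do not bid on small items whose pair lies inside $A$.
Thus, the revenue is at most
\[ |A|+\frac n2\big(1-e(A)\big)\leq\frac{|A|}{2}+\Big(\frac58+\frac\eps2\Big)n\leq\Big(\frac78+\frac\eps2\Big)n. \]
The ratio between the two cases tends to $\nicefrac78$ as $\eps\to0$.
\end{proof}

\section{Hardness for GAP and NSW}\label{sec:other}
We again start from \Cref{lem:system}, and create a small item for every pair, wanted by the entries of the pair.
Only the objective changes.
An item is worth $0$ to anyone who does not want it, and we discard such assignments from every solution.
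In the Yes case we use the allocation from the proof of \Cref{thrm:hardness}.
In the No case, $A$ denotes the matchable set of bidders who receive a large item.

\begin{proof}[Proof of \Cref{thrm:other} for GAP]
The bidders become bins of capacity $1$.
Large items have size $1$ and profit $1$, and small items have size $1/|\mathcal{E}|$ and profit $n/|\mathcal{E}|$.
A bin can thus hold either a single large item or any set of small items.

In the Yes case, the profit is at least $\nicefrac n2+(1-\eps)n=(\nicefrac32-\eps)n$.
In the No case, a small item whose pair lies inside $A$ cannot be packed, so the profit is at most
\[ |A|+n\big(1-e(A)\big)\leq\Big(\frac54+\eps\Big)n. \]
The ratio tends to $\nicefrac56$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of \Cref{thrm:other} for NSW]
Let $\eps\leq\nicefrac16$ be rational.
Large items are worth $\nicefrac1\eps$, and small items are worth $n/(2|\mathcal{E}|)$.
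In addition, every agent has a private item, which only that agent wants and which is worth $\eps$.
Given an allocation, let $V_i$ be the value of agent $i$, and let $s_i\in[0,1]$ be the part of it that comes from small items.

In the Yes case, every agent also receives its private item.
Agents in $A$ have $V_i\geq\nicefrac1\eps$.
For $i\notin A$, concavity of the logarithm gives $\ln V_i=\ln(s_i+\eps)\geq(1-s_i)\ln\eps$.
Since $\sum_{i\notin A}(1-s_i)\leq\eps n/2$,
\begin{align}
\frac1n\sum_{i\in N}\ln V_i\geq\frac12\ln\frac1\eps-\frac\eps2\ln\frac1\eps. \label{eq:NSWyes}
\end{align}

In the No case, we may assume that all values are positive.
Write $|A|=(\nicefrac12-t)n$, where $t\geq0$.
An agent $i\in A$ with $k_i\geq1$ large items has $V_i\leq k_i/\eps+2$, and so $\ln V_i\leq\ln(\nicefrac1\eps)+(k_i-1)+2\eps$.
There are only $\nicefrac n2$ large items, hence $\sum_{i\in A}(k_i-1)\leq tn$, and
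\begin{align}
\frac1n\sum_{i\in A}\ln V_i\leq\Big(\frac12-t\Big)\ln\frac1\eps+t+\eps. \label{eq:NSWlarge}
\end{align}
For $i\notin A$, the tangent to the logarithm at $\nicefrac34$ gives $\ln V_i\leq\ln\frac34-1+\frac43(s_i+\eps)$.
There are at least $\nicefrac n2$ such agents, and $\sum_{i\notin A}s_i\leq\frac n2(1-e(A))\leq\frac n2(\frac34+t+\eps)$.
Therefore,
\begin{align}
\frac1n\sum_{i\notin A}\ln V_i\leq\frac12\Big(\ln\frac34-1\Big)+\frac23\Big(\frac34+t+\eps\Big)+\frac43\eps=\frac12\ln\frac34+\frac23t+2\eps. \label{eq:NSWsmall}
\end{align}
In the sum of \eqref{eq:NSWlarge} and \eqref{eq:NSWsmall}, the coefficient of $t$ is $\nicefrac53-\ln(\nicefrac1\eps)<0$.
We conclude that
\[ \frac1n\sum_{i\in N}\ln V_i\leq\frac12\ln\frac1\eps+\frac12\ln\frac34+3\eps. \]
Comparing with \eqref{eq:NSWyes}, the ratio between the geometric means tends to $\nicefrac{\sqrt3}{2}$ as $\eps\to0$.
\end{proof}

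\section{Open Questions}\label{sec:open}

\paragraph{Is $\nicefrac78$ achievable for general MBA?}
The threshold now lies between $\nicefrac34+\delta$ and $\nicefrac78$.
Our algorithm does not handle bids of intermediate size, nor items that are large for some bidders and small for others.
The latter case seems a natural next step.

\paragraph{Can the configuration LP be surpassed for GAP and NSW?}
\Cref{thrm:alg} surpasses it for two-scale MBA.
It would be interesting to find analogs of the potential \eqref{eq:potential} for these objectives, and to learn whether the bounds of \Cref{thrm:other} are tight for instances consisting of large and small items.

\end{document}
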